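# Context-free sets have the same densities as computable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell determined the pairs (lower density, upper density) of automatic sets; in particular, both numbers are rational. We solve the same problem for context-free sets. In every base, the possible pairs are exactly those of arbitrary computable sets. Thus the density of a context-free language can be any limit-computable real in $[0,1]$, for example Chaitin's $\Omega$. We also settle the two questions left open by Bell. The upper density of an unambiguous, even deterministic, context-free set can be transcendental. The upper and lower densities of a morphic set are always algebraic.

## 1. Introduction

For $S\subseteq\mathbb N$, let $\pi_S(x)$ count the elements of $S$ below $x$. The lower and upper densities of $S$ are the liminf and limsup of $\pi_S(x)/x$. Let $\Sigma_k=\{0,\dots,k-1\}$. We call $S$ *$k$-context-free* if the base-$k$ expansions of its elements, most significant digit first, form a context-free language. *Unambiguous* and *deterministic* sets are defined in the same way.

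### Previous results

Cobham [6] proved that the density of an automatic set is rational when it exists. Bell [3] proved that the lower and upper densities are always rational, and determined which pairs occur. Adamczewski, Drmota and Müllner [1, Appendix B] extended the rationality to densities along the primes.

Berstel [4] proved that the density of an unambiguous context-free language is algebraic when it exists. Kemp [15] found an ambiguous one with a transcendental, but computable, density. Kozik [16] proved that existence of the density is undecidable from a grammar. I know of no earlier characterization of the densities of context-free languages, and no earlier example of a noncomputable one.

Bell [3, §6] conjectured that the upper and lower densities of morphic sets are algebraic. He asked whether the same holds for unambiguous context-free sets.

### New results

**Theorem A.** *Let $k\ge2$ and $0\le\alpha_-\le\alpha_+\le1$. The following are equivalent.*

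1. *Some $k$-context-free set has lower density $\alpha_-$ and upper density $\alpha_+$.*
2. *For some context-free $L\subseteq\Sigma_k^*$, the sequence $|L\cap\Sigma_k^n|/k^n$ has liminf $\alpha_-$ and limsup $\alpha_+$.*
3. *Some computable set has lower density $\alpha_-$ and upper density $\alpha_+$.*
4. *Some computable sequence of rationals $q_i\in[0,1]$ has liminf $\alpha_-$ and limsup $\alpha_+$.*

The densities of computable sets were classified by Jockusch and Schupp [13] and by Downey, Jockusch and Schupp [8]. Their results give the following.

**Corollary.** *The densities of $k$-context-free sets are exactly the limit-computable ($\Delta^0_2$) reals in $[0,1]$. A real $\alpha\in[0,1]$ is the upper (respectively lower) density of such a set if and only if $\{q\in\mathbb Q:q<\alpha\}$ is $\Pi^0_2$ (respectively $\Sigma^0_2$).*

For instance, $1/\pi$, Euler's constant and $\Omega$ are densities of binary context-free languages.

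The next two theorems answer Bell's questions.

**Theorem B.** *For every $k\ge4$, some deterministic $k$-context-free set has transcendental upper density. For every $k\ge2$, some unambiguous one does.*

**Theorem C.** *The upper and lower densities of a morphic set are algebraic, and can be computed exactly from a nonerasing morphism and a coding that generate it.*

### The idea of Theorem A

The implications (1)⇒(3)⇒(4) and (2)⇒(4) are immediate. Sections 2–5 prove that (4) implies (1) and (2).

A pushdown automaton cannot check a computation, but it can check that a word is *not* a computation (Hartmanis [12]). We use this to turn the valid computations occurring in a random word into jobs in a last-in-first-out queue. Jobs are very rare, but they take correspondingly long to serve. Their effect therefore persists at all scales, and it can be programmed.

We run one queue from the left and an independent one from the right, and accept if both are empty at some common position. The acceptance probability has an exact generating function, from which we show that it follows the prescribed sequence.

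## 2. Programming a queue

Fix a sequence $(q_i)$ as in (4).

### 2.1. A control function

For $0\le x\le1$, put
$$F(x)=\frac{\Gamma(\beta)^2}{\Gamma(2\beta-1)},\qquad \beta=\frac1{1+x},$$
so that $F(0)=1$ and $F(1)=0$. The function $F$ is continuous and computable. It is decreasing because $\Gamma'/\Gamma$ is increasing. Choose a computable sequence of rationals $\kappa_i\in[0,1]$ with $F(\kappa_i)-q_i\to0$.

We slow this sequence down to a function $\kappa:[1,\infty)\to[0,1]$. Start with $\kappa(1)=0$ and $i=1$. At stage $v=1,2,\dots$, run the algorithm for $\kappa_i$ for $v$ steps.

- If it has not halted, put $\kappa(v+1)=\kappa(v)$.
- Otherwise, obtain $\kappa(v+1)$ by moving from $\kappa(v)$ towards $\kappa_i$ by $\min(1/v,|\kappa_i-\kappa(v)|)$. If $\kappa_i$ is reached, increase $i$ by one.

Interpolate linearly. For integers $v$, the value $\kappa(v)$ is computable in time $v^{O(1)}$. Almost everywhere,
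$$|\kappa'(v)|\le 2/v. \tag{1}$$
Since $\sum1/v$ diverges, $\kappa$ visits every $\kappa_i$ in turn, moving monotonically between them. Hence
$$\liminf_{v\to\infty}F(\kappa(v))=\alpha_-,\qquad \limsup_{v\to\infty}F(\kappa(v))=\alpha_+. \tag{2}$$

For $t\ge e^4$, put $r(t)=t\,(\kappa(\log t)+4/\log t)$. Then $r(t)\to\infty$, and (1) gives, almost everywhere,
$$\frac1{\log t}\le r'(t)-\kappa(\log t)\le\frac6{\log t}. \tag{3}$$

### 2.2. Computations as words

We need computations to be encoded by words of linear length. Following an idea of Book and Greibach [5], we record only the instructions executed.

Consider a machine with three stacks over a three-symbol alphabet. It has 22 *instruction letters*: the 18 letters $\mathrm{push}_i(a)$ and $\mathrm{pop}_i(a)$, together with $\mathrm{out}_0$, $\mathrm{out}_1$, $\mathrm{tick}$ and $\mathrm{wait}$. An instruction word is *legal* if, starting from empty stacks, each $\mathrm{pop}_i(a)$ finds $a$ on top of stack $i$. Its *output* is the bit string spelled by its letters $\mathrm{out}_0,\mathrm{out}_1$.

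A *program* is a finite automaton over the instruction letters. Its *runs* are the legal words that it accepts. The words that are not runs form a context-free language: it is the union of a regular language and three context-free languages, one for an error on each stack.

Programs simulate deterministic Turing machines with polynomial overhead. They branch by offering the three letters $\mathrm{pop}_i(a)$, at most one of which is legal.

We use one fixed deterministic subroutine. Its inputs are integers $1\le m\le\ell$ and $0\le X<2^m$, in binary. It outputs the $m$-bit expansion of $X$, least significant bit first, and executes exactly $\ell$ ticks. Counting down in binary has constant amortized cost, so this takes at most $(C-1)\ell$ steps for an absolute integer constant $C$. Put
$$B=64^C.$$

### 2.3. Numerical data

For large $j$, compute numbers
$$Y_j=(1+O(j^{-2}))\,e^{-\sqrt j},\qquad R_j=(1+O(j^{-2}))\,e^{-r(\sqrt j)},$$
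each written as a positive integer of size $j^{O(1)}$ times a negative power of $B$. Only $O(\log j)$ significant digits are needed, and $\kappa$ is evaluated near $\frac12\log j$. So this takes time $(\log j)^{O(1)}$, with exponents written in binary.

By (3), $r(\sqrt{j+1})-r(\sqrt j)\gg1/(\sqrt j\log j)$. Thus $R_j$, like $Y_j$, eventually decreases strictly to $0$. For large $j$ we can therefore write
$$Y_j=X_jB^{-m_j},\qquad (R_j-R_{j+1})Y_j=A_jB^{-\ell_j}. \tag{4}$$
Here $X_j,A_j,m_j,\ell_j$ are positive integers, computable in time $(\log j)^{O(1)}$, with
$$X_j,A_j\le j^{O(1)},\qquad \sqrt j\ll m_j\le\ell_j\ll\sqrt j.$$

Consider the following program.

1. Guess and push the binary expansions of integers $j\ge j_0$ and $i\ge1$.
2. Compute the integers in (4), and reject if $i>A_j$.
3. Call the subroutine on $(m_j,\ell_j,X_j)$.
4. Execute any number of waits, and accept.

The condition $j\ge j_0$ is checked by the finite control while $j$ is pushed, at no cost in time. Steps 1–3 of a run therefore take at most $(C-1)\ell_j+(\log j)^{O(1)}$ steps, with constants independent of $j_0$. Choose $j_0$ so large that, for all $j\ge j_0$, this is at most $C\ell_j$, both sequences $Y_j,R_j$ decrease strictly, $X_j<2^{m_j}$, and $R_j\le1$.

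Call a run *exact* if its length is $C$ times its number of ticks. For each $j\ge j_0$ there are exactly $A_j$ exact runs, one for each $i$, and all have length $C\ell_j$. Failure of the length condition can be checked with one counter. So the words that are not exact runs form a context-free language.

### 2.4. Jobs and keys

Put $\theta=1/32$. We use the following alphabet with rational letter probabilities:

- the 22 instruction letters, each with probability $1/64$;
- two *key letters* $\mathbf 0,\mathbf 1$, each with probability $1/B$;
- *terminators* $\#_1$ and $\#_2$, with probabilities $\theta$ and $\theta R_{j_0}$;
- a terminator $\#_0$ with the remaining probability, which exceeds $1/2$.

A *block* is a word with exactly one terminator, at its end. Multiplying letter probabilities gives a probability distribution on blocks.

A *job* is a block $w\#_1$ in which $w$ is an exact run. Its *type* is the integer $j$ guessed by the run. The blocks that are not jobs form a context-free language.

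Let $o=w\#_1$, where $w$ is *any* instruction word. Suppose the output of $w$ has $m$ bits and represents $X$, least significant bit first. A block $c$ *fits* $o$ if $c=y\#_2$, where $y$ consists of $m$ key letters and has binary value less than $X$, read most significant bit first.

Let $a_j$ be the probability that a random block is a job of type $j$. Let $b_j$ be the probability that it fits a given job of type $j$. By (4),
$$a_j=\theta(R_j-R_{j+1})Y_j,\qquad b_j=\theta R_{j_0}Y_j.$$
Consequently
$$\rho_j:=\frac{a_j}{b_j}=\frac{R_j-R_{j+1}}{R_{j_0}},\qquad \sum_{j\ge j_0}\rho_j=1. \tag{5}$$

### 2.5. The queue language

Read a sequence of blocks while keeping a stack of jobs, initially empty. If the block is a job, push it. If it fits the top job, pop that job. Otherwise do nothing.

Let $D$ be the language of block sequences that leave the stack empty. Let $D'$ be obtained from $D$ by reversing the order of the blocks.

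**Lemma 1.** *The languages $D$ and $D'$ are context-free.*

*Proof.* We claim that $D$ is generated by the rules
$$Z\to\varepsilon\ \mid\ xZ\ \mid\ oZcZ.$$
Here $x$ ranges over the blocks that are not jobs, and $(o,c)$ ranges over all pairs in which $c$ fits $o$. We do not require $o$ to be a job.

Cut a word of $D$ at the times when the stack is empty. Each piece is either a block that is not a job, or a word $owc$ with $w\in D$ and $c$ fitting $o$. By induction, the rules generate every word of $D$.

For the converse, we show by induction that reading a generated word takes *any* stack $\mathbf s$ to a bottom segment of $\mathbf s$. Blocks that are not jobs have this property, and concatenation preserves it. It remains to treat $owc$, where $o$ is a job and $w$ has the property. After $ow$, the stack is either $\mathbf s o$ or a bottom segment of $\mathbf s$. In the first case $c$ pops $o$. In the second, $c$ pushes nothing. This proves the claim.

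With $Z$ regarded as a letter, both $\{oZc:c\text{ fits }o\}$ and $\{cZo:c\text{ fits }o\}$ are context-free: push one bit string and compare it with the other while popping. A grammar with a context-free set of right-hand sides generates a context-free language. This applies to the rules above, and to the rules $Z\to\varepsilon\mid Zx\mid ZcZo$ for $D'$. ∎

## 3. One queue on random input

Let $\xi_1,\xi_2,\dots$ be independent random blocks, and put $u_n=\mathbb P(\xi_1\cdots\xi_n\in D)$.

The stack of job types is a Markov chain. By (5), it is reversible when the stack $(j_1,\dots,j_d)$ is given weight $\rho_{j_1}\cdots\rho_{j_d}$, as is classical for such queues [14]. The chain stays put with probability at least $1/2$. Its transition operator is therefore self-adjoint with spectrum in $[0,1]$. By the spectral theorem,
$$u_n=\int_{[0,1]}(1-x)^n\,d\mu(x)$$
for a probability measure $\mu$. In particular, $u_n$ is nonincreasing. For $s>0$, define
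$$G(s)=\sum_{n\ge0}\frac{u_n}{(1+s)^{n+1}}=\int\frac{d\mu(x)}{s+x},\qquad
H(s)=\sum_{n\ge0}\frac{u_n^2}{(1+s)^{n+1}}=\iint\frac{d\mu(x)\,d\mu(y)}{s+x+y-xy}. \tag{6}$$

**Lemma 2.** *The function $E(s)=-sG'(s)/G(s)$ takes values in $[1/2,1]$, and*
$$E(s)=\frac1{1+\kappa(\log\log(1/s))}+o(1)\qquad(s\to0^+).$$

*Proof.* Let $T_j$ be the time needed to remove a job of type $j$ that is now on top. Put $g_j=\mathbb E(1+s)^{-T_j}$, where $T_j=\infty$ contributes $0$. Conditioning on the first block gives
$$(1+s)g_j=b_j+\Big(1-b_j-\sum_i a_i\Big)g_j+\sum_i a_ig_ig_j,$$
$$(1+s)G=1+\Big(1-\sum_i a_i\Big)G+\sum_i a_ig_iG.$$
With $\phi=s+\sum_i a_i(1-g_i)$, these say that $g_j=b_j/(\phi+b_j)$ and $G=1/\phi$. Substituting back and using (5),
$$s=\Psi(\phi):=\phi^2\sum_j\frac{\rho_j}{\phi+b_j}.$$
Differentiation shows that $1\le\phi\Psi'/\Psi\le2$. Since $E(s)=\Psi/(\phi\Psi')$, this proves the first assertion. It also shows that $\log(1/s)\asymp\log(1/\phi)$ as $s\to0$. By (1), it remains to prove
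$$\phi\Psi'(\phi)/\Psi(\phi)=1+\kappa(\log\log(1/\phi))+o(1). \tag{7}$$

Put $M(x)=\sum_{b_j\le x}\rho_j$. By Fubini's theorem,
$$\frac{\phi\Psi'(\phi)}{\Psi(\phi)}=2-\frac{2J_3}{J_2},\qquad J_p=\int_0^\infty\frac{M(\lambda\phi)}{M(\phi)}\,\frac{d\lambda}{(1+\lambda)^p}.$$
Let $c=\theta R_{j_0}$. The least $j$ with $b_j\le ce^{-t}$ satisfies $\sqrt j=t+o(1)$. Hence
$$M(ce^{-t})\sim e^{-r(t)}/R_{j_0}\qquad(t\to\infty).$$

It suffices to prove (7) along sequences $\phi=ce^{-t}\to0$ on which $\kappa(\log t)$ has a limit $\kappa_*$. Along such a sequence, (1) and (3) give $M(\lambda\phi)/M(\phi)\to\lambda^{\kappa_*}$ for each $\lambda>0$.

To dominate the integrands, fix $\epsilon>0$ and put $\eta=(1+\kappa_*)/2+\epsilon$. We have $r'\le1+\epsilon$ on some ray $[t_\epsilon,\infty)$, and eventually $r'\le\kappa_*+\epsilon$ on $[t/2,t]$. For $t_\epsilon\le t'\le t$, at least half of $[t',t]$ lies in $[t/2,t]$, so $r(t)-r(t')\le\eta(t-t')$. As $M$ is nondecreasing and at most $1$, it follows that
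$$M(\lambda\phi)/M(\phi)\ll_\epsilon\max(1,\lambda^\eta)\qquad(\lambda>0).$$

If $\kappa_*<1$, choose $\epsilon$ with $\eta<1$. Dominated convergence and Euler's beta integral give
$$\frac{2J_3}{J_2}\longrightarrow\frac{\Gamma(1+\kappa_*)\Gamma(2-\kappa_*)}{\Gamma(1+\kappa_*)\Gamma(1-\kappa_*)}=1-\kappa_*.$$
If $\kappa_*=1$, choose $\epsilon$ with $\eta<2$. Then $J_3$ is bounded, while $J_2\to\infty$ by Fatou's lemma. In both cases (7) follows. ∎

## 4. Two opposing queues

Say that a sequence of pairs of blocks $(\xi_1,\zeta_1),\dots,(\xi_n,\zeta_n)$ is *good* if, for some $0\le t\le n$,
$$\xi_1\cdots\xi_t\in D\quad\text{and}\quad\zeta_n\zeta_{n-1}\cdots\zeta_{t+1}\in D.$$
Let $p_n$ be the probability of this event when all the blocks are independent.

**Lemma 3.** *For $s>0$,*
$$Q(s):=\sum_{n\ge0}\frac{p_n}{(1+s)^{n+1}}=\frac{G(s)^2}{H(s)}.$$

*Proof.* Put
$$I=\{t\ge0:\xi_1\cdots\xi_t\in D\},\qquad I'_n=\{0\le t\le n:\zeta_n\cdots\zeta_{t+1}\in D\},$$
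and let $f_t=\mathbb P(I\cap I'_t=\{t\})$.

If $t\in I'_n$, then $I'_n\cap[0,t]=I'_t$. By independence, $t$ is therefore the least element of $I\cap I'_n$ with probability $f_tu_{n-t}$. The probability that this happens and also $n\in I$ is $f_tu_{n-t}^2$. Since $n\in I'_n$ always holds, summing over $t$ gives
$$p_n=\sum_{t=0}^nf_tu_{n-t},\qquad u_n=\sum_{t=0}^nf_tu_{n-t}^2.$$
Take generating functions and eliminate that of $(f_t)$. ∎

**Proposition 4.** *As $n\to\infty$, we have $p_n=F(\kappa(\log\log n))+o(1)$.*

*Proof.* It suffices to show that $p_n\to F(\kappa_*)$ along any sequence of $n$ on which $\kappa(\log\log n)\to\kappa_*$. Put $\beta=1/(1+\kappa_*)$ and $\gamma_n=G(1/n)$.

*Step 1: real asymptotics.* By Lemma 2 and (1), $E(s)\to\beta$ uniformly for $n^{-2}\le s\le n^{-1/2}$. Hence
$$G(\sigma/n)/\gamma_n\to\sigma^{-\beta},$$
locally uniformly for $\sigma>0$.

The nonincreasing functions $h_n(t)=nu_{\lfloor tn\rfloor}/\gamma_n$ thus have Laplace transforms tending to $\sigma^{-\beta}$. The continuity theorem for Laplace transforms [10, XIII.1] gives $\int_0^th_n\to t^\beta/\Gamma(1+\beta)$. By monotonicity,
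$$h_n(t)\to t^{\beta-1}/\Gamma(\beta)\qquad(t>0).$$
Also,
$$\frac{nH(\sigma/n)}{\gamma_n^2}=\int_0^\infty h_n(t)^2\,(1+\sigma/n)^{-\lfloor tn\rfloor-1}\,dt. \tag{8}$$
If $\beta=1/2$, this tends to infinity by Fatou's lemma.

Suppose $\beta>1/2$, and fix $\beta'$ with $1/2<\beta'<(\beta+1/2)/2$. For $1\le m\le n$, at least half of $[\log m,\log n]$ lies in $[\frac12\log n,\log n]$. Since $E\ge1/2$ everywhere, we get, for large $n$,
$$G(1/m)/\gamma_n\le(m/n)^{\beta'}\qquad(1\le m\le n).$$
Monotonicity of $(u_n)$ gives $G(1/m)\ge mu_{m-1}/e$. Together these bounds yield $h_n(t)\le e\max(t^{\beta'-1},1)$. The last factor in (8) is at most $(1+\sigma)^{-t}$. By dominated convergence, (8) tends to $\Gamma(2\beta-1)\sigma^{1-2\beta}/\Gamma(\beta)^2$.

In both cases, Lemma 3 gives
$$Q(\sigma/n)/n\to F(\kappa_*)/\sigma\qquad(\sigma>0). \tag{9}$$

*Step 2: complex asymptotics.* By (6), $G$ and $H$ are holomorphic on $\mathbb C\setminus[-1,0]$. The function $H$ has no zeros there: its imaginary part is nonzero off the real axis, and its integrand has constant sign on each of the two real rays. So $Q=G^2/H$ is holomorphic there too.

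Let $|\arg s|\le3\pi/4$. For $x\ge0$ we have $|s+x|\asymp|s|+x$, and the numbers $1/(s+x)$ all lie in one sector of opening at most $3\pi/4$. Hence $|G(s)|\ll G(|s|)$ and $|H(s)|\gg H(|s|)$. Since $p_n\le1$,
$$|Q(s)|\ll Q(|s|)\le1/|s|. \tag{10}$$
By Vitali's theorem, (9) holds throughout $|\arg\sigma|<3\pi/4$.

*Step 3: coefficients.* We argue as in singularity analysis [11]. Cauchy's formula gives
$$p_n=\frac1{2\pi i}\oint Q(s)(1+s)^n\,ds,$$
where the contour winds once around $[-1,0]$. Take it to consist of

- the arc $|s|=1/n$, $|\arg s|\le2\pi/3$;
- the two segments $\arg s=\pm2\pi/3$, $1/n\le|s|\le1/2$;
- the arc of $|1+s|=\sqrt3/2$ that joins their outer ends and passes to the left of $-1$.

The last arc contributes $o(1)$. On the segments, $|1+s|^n\le e^{-n|s|/4}$. Substitute $s=\sigma/n$. By (9), (10) and dominated convergence,
$$p_n\to\frac{F(\kappa_*)}{2\pi i}\int\frac{e^\sigma}{\sigma}\,d\sigma=F(\kappa_*),$$
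the integral being over the limiting Hankel contour. ∎

## 5. Proof of Theorem A

It remains to pass from a fixed number of blocks to a fixed number of digits, and to make the leading digits irrelevant. A random walk does both.

A *token* consists of two blocks followed by a sign $\pm1$. In a random token the three parts are independent and the sign is fair. For a sequence of tokens, let $W_i$ be the sum of the first $i$ signs. Call token $i$ *selected* if $W_i<\min(W_0,\dots,W_{i-1})$.

Let $L_1$ consist of the token sequences whose selected pairs of blocks form a good sequence, followed by any proper prefix of a token.

**The language $L_1$ is context-free.** Insert an arbitrary block after each block of a word of $D$, insert one before each block of a word of $D'$, and concatenate. This produces exactly the good sequences, so they form a context-free language by Lemma 1.

A token sequence factors uniquely as $d_1x_1\cdots d_hx_hd'$, where each $d_i$ has a Dyck word of signs, each $x_i$ is one token of sign $-1$, and the signs of $d'$ form a prefix of a Dyck word. The $x_i$ are exactly the selected tokens. So $L_1$ arises from the good sequences by a finite transduction and substitution of context-free languages.

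**Encoding by digits.** All letter probabilities are rational. By rejection sampling, a deterministic finite transducer turns independent uniform base-$k$ digits into independent random tokens, writing at most one letter per digit. The numbers of digits used by successive tokens are independent and identically distributed, with finite mean $\tau$.

Let $L_2\subseteq\Sigma_k^*$ consist of the words whose output lies in $L_1$. It is context-free, by closure under inverse finite transductions.

**Lemma 5.** *Fix $u\in\Sigma_k^*$, and let $w$ be uniform in $\Sigma_k^n$. Then*
$$\mathbb P(wu\in L_2)=F(\kappa(\log\log n))+o(1).$$

*Proof.* Regard $w$ as a prefix of an infinite random digit sequence, and let $W$ be the walk of the resulting tokens. Fix a small $\delta>0$ and put $N_\pm=\lfloor(1\pm\delta)n/\tau\rfloor$. Consider the following three events.

- The number of tokens completed by $w$ lies in $[N_-,N_+]$.
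- $W_{N_-}-\min_{i\le N_-}W_i>\delta^{1/4}\sqrt n+|u|$.
- $|W_i-W_{N_-}|\le\delta^{1/4}\sqrt n$ for all $N_-\le i\le N_+$.

They hold together with probability $1-O(\delta^{1/4})-o(1)$. This follows, respectively, from the law of large numbers, the reflection principle with the central limit theorem, and Kolmogorov's inequality.

Appending $u$ completes at most $|u|$ further tokens. On these events, therefore, the selected tokens of $wu$ are exactly the selected tokens among the first $N_-$.

The number of the latter is $h=-\min_{i\le N_-}W_i$. It lies in $[n^{1/3},n]$ with probability $1-o(1)$. Selection depends only on the signs, which are independent of the blocks. So these tokens form a good sequence with probability $\mathbb E\,p_h$. By Proposition 4 and (1), this is $F(\kappa(\log\log n))+o(1)$. Let $\delta\to0$. ∎

Let $L$ be the reversal of $L_2$. Lemma 5 with $u$ empty, together with (2), proves statement (2) of Theorem A.

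Let $S$ be the set of integers whose base-$k$ expansions lie in $L$. It is $k$-context-free. Fix $d$, and let $x$ be an integer with $n$ digits. Apart from a proportion $O(k^{-d})$, the interval $[0,x)$ is a disjoint union of intervals $[ak^{n-d},(a+1)k^{n-d})$ with $1\le a<k^d$. Apply Lemma 5 to the reversed expansions of these finitely many $a$. It gives
$$\pi_S(x)/x=F(\kappa(\log\log n))+O(k^{-d})+o(1).$$
Let $d\to\infty$ and use (2). This proves statement (1), and hence Theorem A. ∎

## 6. Proof of Theorem B

Notation in this section is independent of the preceding ones. It suffices to treat $k\ge4$. Indeed, a deterministic $k^2$-context-free set, split by the parity of the base-$k$ length, is a disjoint union of two deterministic $k$-context-free sets. It is therefore unambiguous in base $k$.

### 6.1. A function with a transcendental maximum

For $x=\sum_{i\ge1}x_ik^{-i}\in[0,1)$, written in its usual expansion, put
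$$h(x)=\sum_{i\ge1}x_ik^{-2i}.$$
For integers $0\le a<k^N$ and $y\in[0,1)$,
$$h\big((a+y)/k^N\big)=h(a/k^N)+k^{-2N}h(y),\qquad h(a/k^N)\in k^{-2N}\mathbb Z. \tag{11}$$
Taking $N=1$ shows first that $\int_0^1h$ is rational, and then that $\int_0^{1/(k-1)}h$ is rational.

Let
$$\xi=\frac1{k-1}+\sum_{n\ge1}k^{-2^n}.$$
Its digits are $2$ in positions $2,4,8,\dots$ and $1$ elsewhere. The number
$$c=\xi-h(\xi)=\frac1{k-1}-\frac1{k^2-1}+\frac1{k^2}$$
is rational.

Define $g=0$ on $[0,1/k)$ and $g(x)=c+h(x)-x$ on $[1/k,2/k)$. On $[2/k,1)$, let $g$ be the rational constant for which $\int_0^1g=0$. Put $P(x)=\int_0^xg$.

**Lemma 6.** *The maximum of $P$ on $[1/k,1]$ is $P(\xi)$, and this number is transcendental.*

*Proof.* Suppose $x\in[1/k,2/k)$ first differs from $\xi$ in digit $i\ge2$. All digits of $\xi$ are $1$ or $2$, and $k\ge4$. Hence
$$|x-\xi|\ge\frac{k^{-i}}{k-1}>\frac{k^{2-2i}}{k+1}\ge|h(x)-h(\xi)|.$$
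Since $g(x)=(\xi-x)+h(x)-h(\xi)$, we obtain
$$0<g(x)/(\xi-x)<2. \tag{12}$$
So $P$ increases on $[1/k,\xi]$ and decreases on $[\xi,2/k]$. It is affine on $[2/k,1]$, and $P(1/k)=P(1)=0$. This proves the first claim.

For $N=2^n$, let $\xi^{(N)}$ agree with $\xi$ in its first $N$ digits and have all later digits equal to $1$. By (12),
$$0<P(\xi)-P(\xi^{(N)})\le(\xi-\xi^{(N)})^2\le4k^{-4N}.$$
We have $\xi^{(N)}=(a+\frac1{k-1})k^{-N}$ for an integer $a$. Integrate (11) over the intervals of length $k^{-N}$ and the final partial interval. The two rational integrals above then show that $bk^{3N}P(\xi^{(N)})\in\mathbb Z$ for a fixed positive integer $b$.

Ridout's theorem [17] implies that, for real algebraic $\alpha$ and $\delta>0$, the inequality $0<|\alpha-p/k^m|<k^{-(1+\delta)m}$ has only finitely many solutions in integers $p$ and $m\ge1$. For $\alpha=bP(\xi)$ and $\delta=1/4$ we have found infinitely many, with $m=3N$. ∎

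### 6.2. Probabilistic automata

Consider probabilistic finite automata with rational probabilities that, on every infinite digit sequence, almost surely reach an absorbing accepting or rejecting state. Let $\mathcal F$ be the class of their acceptance probabilities, as functions of $x\in[0,1)$. The closure properties below parallel those of weighted automata [7].

The class $\mathcal F$ contains the rational constants in $[0,1]$ and the indicator functions of the conditions $x_1=d$. It contains $x$: on digit $d$, accept with probability $d/k$, continue with probability $1/k$, and otherwise reject. Using $k^2$ in these probabilities gives $h\in\mathcal F$.

The class is closed under products, rational convex combinations and $f\mapsto1-f$. It is also closed under $f\mapsto\int_0^xf$. To see this, generate a uniform $y$ digit by digit, and accept if $y<x$ and the automaton for $f$ accepts $y$.

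Thus the rational span $V$ of $\mathcal F$ is an algebra closed under integration. In particular, $P+xg\in V$. For $v=\sum c_if_i\in V$ and small rational $\epsilon>0$, the function $\frac12+\epsilon v$ is a rational convex combination of $0$, $1$, the $f_i$ and the $1-f_i$. We may therefore fix a rational $\epsilon>0$ such that
$$f:=\tfrac12+k\epsilon(P+xg)\in\mathcal F.$$
Put $T=1-\frac3{2k}$ and $\Phi(x)=x\,(T+\epsilon P(x))$. Then $\Phi$ is Lipschitz, and almost everywhere
$$1-\Phi'=(2-f)/k\in[1/k,\,2/k]. \tag{13}$$

### 6.3. The pushdown automaton

For a word $u$, let $I_u$ be the interval of reals whose digits begin with $u$. Let $\bar f(u)$ be the mean of $f$ on $I_u$.

Our automaton reads an expansion with nonzero first digit. It pushes the digits up to and including the first $0$; call this word $u$. It then reads one more digit.

- If that digit is $0$, it rejects.
- If it is at least $2$, it accepts.
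- If it is $1$, it performs a test that uses the later digits as a random source. The test halts almost surely and accepts with probability $\bar f(u)$.

Decisions are final, and words that end before a decision are rejected.

The test can be performed deterministically. We have $\bar f(u)=\sum_q\mathbb P(q\mid u)\,c_q$, where $\mathbb P(q\mid u)$ is the probability that the automaton for $f$ is in state $q$ after reading $u$, and $c_q$ is its acceptance probability from $q$ on uniform digits. Each $c_q$ is rational, being an absorption probability of a finite rational Markov chain.

Pop $u$, last digit first. For each popped digit, sample a map from states to states according to that digit's transition probabilities, and store the composition of these maps in the finite control. At the bottom of the stack, apply the composition to a sampled initial state, obtaining $q$. Accept with probability $c_q$. Every random choice is made by rejection sampling from the input digits.

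This defines a deterministic $k$-context-free set $S$.

### 6.4. Its upper density

Let $U\subseteq[1/k,1)$ be the set of reals whose digits lead to acceptance. We claim that
$$|U\cap[1/k,x)|\le\Phi(x)-\Phi(1/k), \tag{14}$$
with equality at $x=\xi$ and at $x=1$.

The intervals $I_u$ for the words $u$ above are disjoint and cover almost all of $[1/k,1)$. None contains $\xi$. The rejected proportion of $I_u$ is $(2-\bar f(u))/k$, which by (13) is the mean of $1-\Phi'$ on $I_u$. So equality holds in (14) whenever $x$ is interior to no $I_u$.

Now consider an initial segment of $I_u$ of relative length $t$. If $t\le2/k$, its rejected part has relative measure at least $\min(t,1/k)\ge2t/k$. If $t\ge2/k$, it contains the entire rejected part of $I_u$. In both cases, by (13), its rejected measure is at least the integral of $1-\Phi'$ over it. This proves (14).

Almost every digit sequence is decided in finite time. Hence, uniformly for $x\in[1/k,1]$,
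$$\#\big(S\cap[k^{n-1},xk^n)\big)=k^n\big(|U\cap[1/k,x)|+o(1)\big).$$
Since $|U|=T(1-1/k)$, summing over shorter lengths gives $\pi_S(k^{n-1})\sim Tk^{n-1}=k^n\Phi(1/k)$. By (14), uniformly in $x$,
$$\frac{\pi_S(xk^n)}{xk^n}\le T+\epsilon P(x)+o(1),$$
with asymptotic equality at $x=\xi$. By Lemma 6, the upper density of $S$ is the transcendental number $T+\epsilon P(\xi)$. ∎

## 7. Proof of Theorem C

Every morphic sequence is a coding of a fixed point $z=\sigma^\omega(a)$ of a nonerasing morphism $\sigma$ on a finite alphabet $A$ (Cobham; see [2, Chapter 7]). Discard the letters that do not occur in $z$. Let $\lambda\ge1$ be the spectral radius of the incidence matrix $M$.

Let $\chi:A\to\mathbb Q$ be any function, extended additively to words. We prove that
$$\gamma=\limsup_{N\to\infty}\chi(z_0\cdots z_{N-1})/N$$
is a computable element of $\mathbb Q(\lambda)$. The liminf is treated by replacing $\chi$ with $-\chi$.

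By Perron–Frobenius theory, we may replace $\sigma$ by a power so that $\lambda$ is the only eigenvalue of maximal modulus. This does not enlarge $\mathbb Q(\lambda)$. Let $d+1$ be the size of the largest Jordan block for $\lambda$. Then $M^n/(n^d\lambda^n)$ converges to a nonzero nonnegative matrix, computable over $\mathbb Q(\lambda)$. So the limits
$$\ell(w)=\lim_n\frac{|\sigma^n(w)|}{n^d\lambda^n},\qquad h(w)=\lim_n\frac{\chi(\sigma^n(w))}{n^d\lambda^n}$$
lie in $\mathbb Q(\lambda)$. They are additive in $w$, and applying $\sigma$ multiplies them by $\lambda$. Some letter has positive $\ell$ and occurs in some $\sigma^m(a)$, so $\ell(a)>0$.

If $\lambda=1$, then $|\sigma^{n+1}(a)|/|\sigma^n(a)|\to1$, and the averages converge to $h(a)/\ell(a)$. Assume from now on that $\lambda>1$.

**Reduction to prefixes.** We claim that
$$\gamma=\sup\{h(p)/\ell(p):p\text{ a nonempty prefix of }z\}. \tag{15}$$
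The inequality $\ge$ holds because every $\sigma^n(p)$ is a prefix of $z$.

For the converse, fix $m$. Any long prefix lies between $\sigma^n(p)$ and $\sigma^n(pb)$ for some $n$, where $b$ is a letter, $p$ begins with $\sigma^m(a)$, and $pb$ is a prefix of $\sigma^{m+1}(a)$. There are finitely many such $p$, and $\ell(b)/\ell(p)=O(\lambda^{-m})$. The average of $\chi$ over the long prefix is thus $h(p)/\ell(p)+O(\lambda^{-m})+o(1)$. Letting $m\to\infty$ proves (15).

**Reduction to paths.** Following Dumont and Thomas [9], draw an edge $b\to c$ labelled $p$ whenever $pc$ is a prefix of $\sigma(b)$. The nonempty prefixes of $z$ are exactly the words
$$\sigma^m(p_0)\,\sigma^{m-1}(p_1)\cdots p_m,$$
where $p_0,\dots,p_m$ label a path from $a$ and $p_0$ is nonempty. Every vertex has an outgoing edge with empty label. By (15) and compactness,
$$\gamma=\max\frac{\sum_{i\ge0}\lambda^{-i}h(p_i)}{\sum_{i\ge0}\lambda^{-i}\ell(p_i)}, \tag{16}$$
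over the infinite paths from $a$ with $p_0$ nonempty. The denominators are at least $\ell(a)$.

**An eventually periodic optimum.** We use the standard stationary-strategy argument for discounted optimization. Put $g=h-\gamma\ell$. Let $v(b)$ be the maximum of $\sum\lambda^{-i}g(p_i)$ over all infinite paths from $b$. Then
$$v(b)=\max_{b\xrightarrow{p}c}\big(g(p)+v(c)/\lambda\big).$$
Choose one maximizing edge at each vertex. Iterating the equation shows that following the chosen edges from $b$ attains $v(b)$.

Take a path attaining (16); its discounted $g$-sum is $0$. Keep its first edge and follow the chosen edges afterwards. The new path has $g$-sum at least $0$, so it also attains (16). It is eventually periodic, with preperiod plus period at most $|A|+1$.

There are finitely many such paths. For each, the ratio in (16) is an explicit element of $\mathbb Q(\lambda)$, obtained by summing geometric series. The largest of these numbers is $\gamma$. ∎

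For a $k$-uniform morphism, $\lambda=k$, and this recovers Bell's rationality theorem.

## References

1. B. Adamczewski, M. Drmota, C. Müllner, *(Logarithmic) densities for automatic sequences along primes and squares*, Trans. Amer. Math. Soc. 375 (2022); arXiv:2009.14773.
2. J.-P. Allouche, J. Shallit, *Automatic Sequences*, Cambridge University Press, 2003.
3. J. P. Bell, *The upper density of an automatic set is rational*, J. Théor. Nombres Bordeaux 32 (2020), 585–604.
4. J. Berstel, *Sur la densité asymptotique de langages formels*, Proc. ICALP 1972.
5. R. V. Book, S. A. Greibach, *Quasi-realtime languages*, Math. Systems Theory 4 (1970).
6. A. Cobham, *Uniform tag sequences*, Math. Systems Theory 6 (1972), 164–192.
7. K. Culik II, J. Karhumäki, *Finite automata computing real functions*, SIAM J. Comput. 23 (1994).
8. R. G. Downey, C. G. Jockusch, P. E. Schupp, *Asymptotic density and computably enumerable sets*, J. Math. Logic 13 (2013); arXiv:1307.0040.
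9. J.-M. Dumont, A. Thomas, *Systèmes de numération et fonctions fractales relatifs aux substitutions*, Theoret. Comput. Sci. 65 (1989).
10. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
11. P. Flajolet, A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. 3 (1990).
12. J. Hartmanis, *Context-free languages and Turing machine computations*, Proc. Sympos. Appl. Math. 19 (1967).
13. C. G. Jockusch, P. E. Schupp, *Generic computability, Turing degrees, and asymptotic density*, J. London Math. Soc. 85 (2012).
14. F. P. Kelly, *Reversibility and Stochastic Networks*, Wiley, 1979.
15. R. Kemp, *A note on the density of inherently ambiguous context-free languages*, Acta Inform. 14 (1980).
16. J. Kozik, *Undecidable problems concerning densities of languages*, DMTCS Proceedings AF (2005).
17. D. Ridout, *Rational approximations to algebraic numbers*, Mathematika 4 (1957), 125–131.
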